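\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cut}{\mathrm{cut}}
\newcommand{\A}{\mathcal A}

\title{Boundary graphs of tensor models\\ and the planarity of their large-$N$ limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider tensor models of arbitrary rank, with arbitrary polynomial interactions scaled by arbitrary rational powers of $N$. We assume only that the action is real and that a $1/N$-expansion exists. If the free energy grows with $N$, we prove that all its leading Feynman graphs are planar. For a $\mathrm U(N)^D$-model of odd rank $D$ with free energy of order $N^D$ they are series--parallel, and positive weights always give the branched-polymer exponent $\gamma=1/2$. At any order in $1/N$, the graphs of bounded first Betti number exclude a complete minor. Their continuum limits therefore have topological dimension at most two. This rules out three- and four-dimensional geometry at fixed topology and fixed order in $1/N$, whatever the interactions. The proofs use reflections along boundary graphs, and an example shows that reality of the action cannot be dropped.
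\end{abstract}

\maketitle

\section{Introduction}

Matrix models produce random surfaces because planar graphs dominate them at large $N$ \cite{tHooft}. \emph{Tensor models} were introduced to obtain random geometries of higher dimension in the same way \cite{ADJ}. The graphs of a rank-$D$ model encode $D$-dimensional triangulations, and the hope has been that the dominant ones have a $D$-dimensional continuum limit. Gur\u au's $1/N$-expansion \cite{Gurau} made this a precise question. Its leading graphs, the melons, have the critical exponent and the geometry of branched polymers \cite{BGRR,GurauRyan}. Its higher orders were classified in \cite{GurauSchaeffer}.

The main proposal for leaving this phase has been to choose other interactions and to \emph{enhance} them, that is, to multiply them by the largest power of $N$ that still allows a $1/N$-expansion. In even rank this has produced planar maps and trees of planar maps \cite{BDR,LT}. In rank three, Bonzom proved that interactions given by planar coloured graphs always lead back to branched polymers \cite{Bonzom3}. Further families were treated in \cite{BLR,CT,FRV}. Each of these results concerns particular interactions. Whether some other choice yields a higher-dimensional geometry is the problem discussed in \cite{BonzomReview,Lionni}, and to our knowledge it has remained open. General interactions are hard to control: even Gaussian large-$N$ factorization fails for some of them \cite{GJS}.

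We show that the answer is negative for every model with a real action. Let $N^h$, with $h>0$, be the order of the free energy, and draw each interaction of a Feynman graph as a point.
\begin{itemize}
\item Every graph of order $N^h$ is planar. A non-planar graph contributes at most $N^{5h/6}$, and a graph with a $K_7$ minor at most $N^0$ (Theorem \ref{thm:planar}).
\item Unless $h$ is an even integer, the leading graphs are series--parallel. For $\mathrm U(N)^D$-models with $h=D$ odd, the two-point function at positive weights is algebraic and has a square-root singularity (Theorem \ref{thm:odd}).
\item At each order in $1/N$, graphs of bounded first Betti number exclude a complete minor. We also determine exactly for which models the condition on the Betti number can be omitted (Theorems \ref{thm:betti} and \ref{thm:dichotomy}).
\item The graphs in each of these families have a convergent generating series. Their scaling limits have topological dimension at most two (Corollary \ref{cor:continuum}).
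\end{itemize}

Our starting point is the classification of correlation functions by \emph{boundary graphs} in \cite{PPW,PS}, where a Feynman graph with external legs is read as a bordism. We apply it to the subgraphs of a vacuum graph. If the action is real, each such bordism can be glued to its mirror image. The existence of the $1/N$-expansion then bounds its amplitude by the edge-connectivity of its boundary graph. These bounds add up to a substitute for Euler's formula, although no surface is given in advance.

Gluing to a mirror image is a familiar device. It underlies reflection positivity for graph parameters \cite{FLS,Szegedy}, the mirror melons of \cite{FRV} and the variance estimate of \cite{GJS}. Our second reflection inequality is an operator-norm bound, close in spirit to \cite{MingoSpeicher}. What we add is their application to the branch sets of a graph minor.

Section \ref{sec:boundary} defines the models and proves the reflection inequalities. Section \ref{sec:rank} treats the leading order in arbitrary rank, and Section \ref{sec:odd} specializes to odd rank. Section \ref{sec:orders} deals with all orders, and Section \ref{sec:continuum} with continuum limits. The last two sections describe what escapes the theorems.

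\section{Boundary graph inequalities}\label{sec:boundary}

\subsection{Tensor models and their graphs}
Fix a finite set of colours and finitely many \emph{fields}. Each field is a real or complex tensor with one index in $\{1,\dots,N\}$ for each colour in some non-empty subset of the colours. In the free theory the components are independent standard Gaussians. Any power of $N$ in front of the kinetic term is absorbed by rescaling the fields.

An \emph{interaction} $v$ consists of a non-empty finite list of \emph{legs} and a pairing of all their indices. Each leg is a field or a conjugate field. Each pair, called a \emph{strand}, joins two indices of the same colour. Summing over the paired indices gives a polynomial $\Tr_v$. It may factorize, so multi-trace interactions are allowed. A \emph{model} is a finite set $\Lambda$ of interactions together with numbers $s_v\in\mathbb Q$. Its free energy is the formal series
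\begin{equation}
W=\log\mathbb E\exp\Big(\sum_{v\in\Lambda}\lambda_vN^{s_v}\Tr_v\Big)
\end{equation}
in the couplings $\lambda_v$. We write $\Delta$ for the largest number of legs of an interaction.

The \emph{$\mathrm U(N)^D$-models} have a single complex field $\varphi$ of rank $D$, and each strand joins a $\varphi$ to a $\bar\varphi$. Their interactions are the usual bipartite $D$-coloured graphs, or bubbles.

A \emph{Feynman graph} is a multigraph whose vertices are copies of interactions and whose edges, or \emph{lines}, are Wick contractions of two legs. Words such as connected, planar and minor always refer to this abstract multigraph. Strands continue through the lines, and the closed curves they form are the \emph{faces}. A vacuum graph $G$ with $F(G)$ faces contributes to $W$ a positive multiple of $N^{e(G)}\prod_v\lambda_v$, where
\[
e(G)=\sum_{v\in G}s_v+F(G).
\]

\begin{defn}
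Let $\bar v$ be the interaction obtained from $v$ by conjugating all legs. A model is \emph{real} if $v\in\Lambda$ implies $\bar v\in\Lambda$ and $s_{\bar v}=s_v$. It \emph{has a $1/N$-expansion} if
\[
h:=\sup\{e(G): G\text{ a connected vacuum graph}\}<\infty .
\]
The connected vacuum graphs with $e(G)=h$ are called \emph{leading}.
\end{defn}

The supremum is attained because the $s_v$ are rational. Graphs with the same monomial in the couplings cannot cancel. Hence $h<\infty$ says exactly that $W$, divided by some power of $N$, has a finite limit coefficient by coefficient. A model is real whenever its action is real-valued, and every model of real fields is real.

\emph{Until Section \ref{sec:outlook}, all models are real and have a $1/N$-expansion.}

\subsection{Boundary graphs}
An \emph{open} graph $A$ is a Feynman graph with at least one uncontracted leg. Besides faces it has \emph{open strands}, which run between two such legs. The \emph{boundary graph} $\partial A$ has the uncontracted legs as vertices and the open strands as edges. We set
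\begin{equation}\label{eq:open}
e(A)=\sum_{v\in A}s_v+F(A)+\tfrac12\,\#\{\text{open strands of }A\}.
\end{equation}
Thus $N^{e(A)}$ is the Hilbert--Schmidt norm of the amplitude of $A$. In a $\mathrm U(N)^D$-model, a connected $A$ with $2k$ legs enters the correlation function $G^{(2k)}_{\partial A}$ of \cite{PPW} at order $N^{e(A)-Dk/2}$.

Definition \eqref{eq:open} gives a \emph{substitution rule}. Suppose that an open subgraph $A$ of a larger graph is replaced by some $A'$ with the same boundary graph. Then the exponent of the larger graph changes by $e(A')-e(A)$, and its boundary does not change.

\begin{lem}\label{lem:glue}
Partition the vertices of a vacuum graph $G$ into sets $A_1,\dots,A_p$, each of which has a line to its complement. Regard $A_i$ as the open graph containing all lines internal to it. Call a face \emph{crossing} if it meets more than one set, and let $\ell(f)\ge2$ be the number of open strands into which a crossing face $f$ is cut. Then
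\begin{equation}\label{eq:glue}
e(G)=\sum_{i=1}^pe(A_i)-\sum_{f\text{ crossing}}\Big(\frac{\ell(f)}2-1\Big).
\end{equation}
\end{lem}
\begin{proof}
A crossing face contributes $1$ to $e(G)$ and $\ell(f)/2$ to $\sum_ie(A_i)$. Vertices and all other faces contribute equally to both.
\end{proof}

\subsection{Reflections}
For a set $I$ of uncontracted legs of $A$, let $\cut_A(I)$ be the number of open strands with exactly one end in $I$.

\begin{lem}\label{lem:reflect}
Let $A$ be a connected open graph. Then
\begin{equation}\label{eq:mirror}
2e(A)\le h .
\end{equation}
For every division of its uncontracted legs into two non-empty sets $I$ and $O$,
\begin{equation}\label{eq:ring}
2e(A)\le\cut_A(I).
\end{equation}
\end{lem}
\begin{proof}
Conjugating all vertices of $A$ gives a graph $\bar A$ of the same model, with $e(\bar A)=e(A)$. Each leg of $A$ can be contracted with its mirror image in $\bar A$. Contracting all of them gives a connected vacuum graph $A\bar A$ whose crossing faces have $\ell=2$. By \eqref{eq:glue}, $2e(A)=e(A\bar A)\le h$.

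Next take copies $A_j$ and $\bar A_j$ for $j\in\Z/r\Z$. Contract the $I$-legs of $A_j$ with their mirror images in $\bar A_j$. Contract the $O$-legs of $\bar A_j$ with their mirror images in $A_{j+1}$. The resulting ring is connected. A strand with both ends in $I$, or both in $O$, produces only faces with $\ell=2$. A strand from $I$ to $O$ produces a single face, with $\ell=2r$. Therefore
\[
2r\,e(A)-(r-1)\,\cut_A(I)\le h .
\]
Letting $r\to\infty$ gives \eqref{eq:ring}.
\end{proof}

\begin{example}
The quartic melonic interaction of \cite{PPW} has $s_v=1-D$, so $e(v)=1$. The smallest cut of its boundary graph has two strands. The tetrahedral interaction of \cite{CT} has $s_v=-3/2$, so $e(v)=3/2$, and its smallest cut has three strands. In both cases \eqref{eq:ring} is an equality, so these scalings cannot be increased.
\end{example}

\begin{rem}\label{rem:disconnected}
If $\partial A$ is disconnected, \eqref{eq:ring} gives $e(A)\le0$, while a connected boundary may reach $e(A)=h/2$. This is a model-independent form of the suppression of disconnected boundaries discussed in \cite[Sec.~6]{PPW}.
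\end{rem}

\section{The large-$N$ limit in arbitrary rank}\label{sec:rank}

Let $G$ be a connected vacuum graph, and let $H$ be a simple graph on $\{1,\dots,p\}$ with $p\ge2$. Then $H$ is a \emph{minor} of $G$ if the vertices of $G$ can be partitioned into connected sets $A_1,\dots,A_p$ such that some line joins $A_i$ to $A_j$ for each edge $ij$ of $H$. Since $G$ is connected, it is no restriction to ask that these sets cover all vertices. There may also be lines between sets that are not adjacent in $H$.

Given such a partition, we write
\[
e_i=e(A_i),\qquad c_{ij}=\cut_{A_i}(\text{legs of $A_i$ that lead to }A_j).
\]
The next inequality takes the place of Euler's formula.

\begin{prop}\label{prop:euler}
Suppose that all vertices of the minor $H$ have degree at least two. Put $\beta=\frac18$ if $H$ has no triangle, and $\beta=\frac1{12}$ otherwise. Then $c_{ij}\ge2e_i$ for each edge $ij$ of $H$, and
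\begin{equation}\label{eq:euler}
e(G)\le\sum_{i=1}^p\Big(e_i-\beta\sum_{j:\,ij\in H}c_{ij}\Big)
\le\sum_{i=1}^p\big(1-2\beta\deg_H(i)\big)\,e_i .
\end{equation}
\end{prop}
\begin{proof}
Some legs of $A_i$ lead to $A_j$ and, since $\deg_H(i)\ge2$, some do not. So \eqref{eq:ring} gives $c_{ij}\ge2e_i$, and with it the second inequality in \eqref{eq:euler}.

For the first, we distribute the total $C=\sum_i\sum_{j:\,ij\in H}c_{ij}$ among the crossing faces. A face with $\ell(f)=2$ contributes nothing, because both ends of each of its two open strands lead to the same set.

A face with $\ell(f)\ge3$ passes $\ell(f)$ times from one set to another. Let $\ell_H(f)$ be the number of these passages that correspond to edges of $H$. A passage between $A_i$ and $A_j$ contributes at most $1$ to $c_{ij}$ and at most $1$ to $c_{ji}$. Hence
\[
C\le2\sum_{f:\,\ell(f)\ge3}\ell_H(f).
\]
For $\ell\ge3$ we have $\ell/2-1\ge\ell/6\ge\ell_H/6$. If $H$ has no triangle, we even have $\ell/2-1\ge\ell_H/4$. This is clear for $\ell\ge4$. For $\ell=3$ the face visits three distinct sets, so $\ell_H\le2$. In both cases the sum over faces in \eqref{eq:glue} is at least $\beta C$.
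\end{proof}

\begin{thm}[Planarity]\label{thm:planar}
Consider a real tensor model with a $1/N$-expansion and $h>0$. Let $G$ be a connected vacuum graph.
\begin{enumerate}
\item If $e(G)>\frac56h$, then $G$ is planar. In particular, every leading graph is planar.
\item If $G$ is leading and $h$ is not an even integer, then $G$ has no $K_4$ minor, that is, $G$ is series--parallel.
\item If $e(G)>0$, then $G$ has no $K_7$ minor.
\end{enumerate}
\end{thm}
\begin{proof}
We use \eqref{eq:euler} together with $e_i\le h/2$ from \eqref{eq:mirror}.

(1) By Wagner's theorem, a non-planar graph has $K_5$ or $K_{3,3}$ as a minor \cite{Diestel}. For $K_5$ we get
\[
e(G)\le\big(1-\tfrac46\big)\sum_{i=1}^5e_i\le\tfrac56h .
\]
For $K_{3,3}$, which has no triangle, we get
\[
e(G)\le\big(1-\tfrac34\big)\sum_{i=1}^6e_i\le\tfrac34h .
\]

(2) For $K_4$ we get $e(G)\le\frac12\sum_{i=1}^4e_i\le h$. If $G$ is leading, all the inequalities used are equalities. Thus $e_i=h/2$ and $c_{ij}=h$ for all $i\ne j$, and $h$ is an integer. The sum $c_{12}+c_{13}+c_{14}=3h$ counts twice each open strand of $A_1$ whose ends lead to different sets. So $h$ is even.

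(3) For $K_7$ all coefficients on the right of \eqref{eq:euler} vanish.
\end{proof}

\begin{cor}\label{cor:open}
Under the same assumptions, a connected open graph $A$ is planar if $e(A)>\frac5{12}h$. It has no $K_7$ minor if $e(A)>0$.
\end{cor}
\begin{proof}
The graph $A$ is a subgraph of $A\bar A$, and $e(A\bar A)=2e(A)$.
\end{proof}

\begin{example}
For a complex matrix with interaction $N^{-1}\Tr(\varphi\varphi^*)^2$, the exponent $e(G)$ is the Euler characteristic and $h=2$. Large planar grids occur in leading graphs, so the parity condition in (2) is needed. Large grids on the torus have $e=0$ and contain $K_7$ minors, so (3) does not extend to $e=0$. Grouping indices turns this example into a model of any even rank $D$, with $h=D$.
\end{example}

\section{Theories of odd rank are branched polymers}\label{sec:odd}

In this section we take a $\mathrm U(N)^D$-model whose interactions have at least four legs. The bubbles may have any genus and need not be connected. We assume $h=D$. This is the usual requirement on an enhancement: the free energy is of the order of the number of variables.

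Let $\A_0$ be the set of connected open graphs with two legs and $e=D/2$. Every open graph has as many legs $\varphi$ as legs $\bar\varphi$, so no line of a vacuum graph is a bridge. Cutting a line of a leading graph opens $D$ faces and gives an element of $\A_0$. Hence $\A_0\neq\emptyset$. Inserting an element of $\A_0$ into a line or a leg of any graph changes neither its exponent nor its boundary.

Number the legs of each interaction, and replace $\lambda_v$ by $z\lambda_v$. By \eqref{eq:mirror}, the two-point function converges coefficient by coefficient, as $N\to\infty$, to
\[
\mathsf G(z)=1+y_0(z),\qquad y_0(z)=\sum_{A\in\A_0}z^{\#\text{vertices of }A}\prod_{v\in A}\lambda_v .
\]
There are no symmetry factors, because a connected graph with numbered legs and a marked external leg has no non-trivial automorphism.

\begin{thm}\label{thm:odd}
Let $D$ be odd and let all $\lambda_v>0$. Then $\mathsf G$ is algebraic, its radius of convergence $z_c$ is positive and finite, and
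\[
\mathsf G(z)=\mathsf G(z_c)-C\sqrt{z_c-z}+O(z_c-z)\qquad(z\uparrow z_c)
\]
with $C>0$. Thus the susceptibility exponent is $\gamma=1/2$.
\end{thm}

\begin{proof}
We derive a closed finite system of equations for leading open graphs.

\emph{Step 1: pieces.} Let $A$ be a connected open graph whose legs are arranged in two ordered lists $I\ne\emptyset$ and $O$, each of length at most $\Delta$. We call $A$ a \emph{piece} if it can be placed in a leading graph in the following way:
\begin{itemize}
\item if $O=\emptyset$, the complement of $A$ is a connected set $S$;
\item if $O\neq\emptyset$, the complement is the disjoint union of two adjacent connected sets $S$ and $T$, and the legs in $I$ lead to $S$ and those in $O$ lead to $T$.
\end{itemize}
In both cases the complement is connected, so \eqref{eq:glue} and \eqref{eq:mirror} force $e(A)=h/2$.

The \emph{type} of a piece is its boundary graph together with the two lists. There are finitely many types. By the substitution rule, any connected open graph with $e=h/2$ that has the type of a piece is itself a piece. An element of $\A_0$ with one leg in each list is a piece, as one sees by closing a chain of three such graphs. Let $y_\tau(z)$ be the generating series of the pieces of type $\tau$.

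\emph{Step 2: the pivot.} We select a vertex $x$ in each piece, its \emph{pivot}. If $O=\emptyset$, it is the vertex that carries the first leg of $I$.

Suppose $O\ne\emptyset$. Call a vertex \emph{separating} if it lies on every path in $A$ from a vertex carrying a leg of $I$ to a vertex carrying a leg of $O$. Paths of length zero are included. Such a vertex exists. Otherwise Menger's theorem would give two vertex-disjoint paths of this kind. As $A$ is connected, they would extend to a partition of $A$ into two adjacent connected sets. Together with $S$ and $T$, these would form a $K_4$ minor, contrary to Theorem \ref{thm:planar}(2).

The separating vertices occur in the same order on all such paths. The pivot is the first of them.

\emph{Step 3: removing a vertex.} Let $x$ be the pivot if $O=\emptyset$, and any separating vertex otherwise. Each component $A'$ of $A-x$ has lines to $x$, and carries legs from at most one of $I$ and $O$. It is again a piece:
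\begin{itemize}
\item If it carries legs of $I$, its lists are these legs and its lines to $x$. Use the sets $S$ and $T\cup(A\setminus A')$, with $T=\emptyset$ when $O=\emptyset$.
\item If it carries legs of $O$, its lists are its lines to $x$ and these legs. Use $S\cup(A\setminus A')$ and $T$.
\item If it carries neither, its only list consists of its lines to $x$.
\end{itemize}
The new lists are ordered by $I$, by $O$ and by the numbering of the legs of $x$.

A separating vertex $x$ fails to be the first exactly when all legs of $I$ lie in a single component of $A-x$. Indeed, in that case this component is a piece with two non-empty lists, and its separating vertex is an earlier one for $A$. Otherwise $x$ carries a leg of $I$, or $x$ can be reached from $I$ through two different components. Then no earlier separating vertex exists.

\emph{Step 4: the equations.} The \emph{rule} of a piece records the interaction at its pivot $x$, the loops and external legs at $x$, the types of the components of $A-x$, and how these components are attached. There are finitely many rules.

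Replace the components by arbitrary pieces of the same types. By the substitution rule, the result is a piece of the same type as $A$. By Step 3, its pivot is still $x$. Pieces therefore correspond bijectively to a rule together with a choice of components, and
\begin{equation}\label{eq:system}
y_\tau=z\,P_\tau\big((y_\sigma)_\sigma\big)
\end{equation}
for polynomials $P_\tau$ with non-negative coefficients.

All types with two legs have the series $y_0$, and we merge them into one unknown. For $y_0$ we keep the equation of one type with a leg in each list. We then keep only the unknowns on which $y_0$ depends, directly or indirectly.

\emph{Step 5: irreducibility.} Consider a piece with a single vertex. Insert elements of $\A_0$ into all its loops and legs, except the first leg of $I$. The type and the pivot do not change. The vertex has at least four legs, of which at least two are external, so we have made at least two insertions. Hence the polynomial of this type contains a monomial divisible by $y_0^2$.

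Decomposing any piece repeatedly, we either meet a two-leg component or arrive at a piece with a single vertex. So every unknown depends on $y_0$, and the dependency graph of \eqref{eq:system} is strongly connected. An element of $\A_0$ with the fewest vertices contains no smaller two-leg piece. Its decomposition therefore reaches a one-vertex piece of a type that we kept, and the system is non-linear.

We now apply the Drmota--Lalley--Woods theorem \cite[Thm.~VII.6]{FS}, \cite[Thm.~2.33]{Drmota}. It concerns non-linear, strongly connected polynomial systems $y=zP(y)$ with non-negative coefficients and $P(0)\neq0$. It states that the components of the power series solution have a common radius $0<z_c<\infty$, and that each has a square-root singularity there with non-zero coefficient. They are algebraic because they solve the system.
\end{proof}

\section{All orders of the $1/N$-expansion}\label{sec:orders}

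\subsection{Graphs of bounded topology}
Attach a disc to each face of $G$, and let $b_1(G)$ be the first Betti number modulo $2$ of the resulting two-complex.

Suppose that $G$ belongs to a $\mathrm U(N)^D$-model with connected bubbles and that it encodes a triangulated manifold $M$. Then $b_1(G)\le b_1(M;\Z/2\Z)$. Indeed, our complex is obtained from the two-skeleton of the dual cell decomposition of $M$ by collapsing each bubble to a point, and this map is onto in first homology. In particular $b_1(G)=0$ for spheres.

\begin{thm}\label{thm:betti}
Let $G$ be a connected vacuum graph of a real model with a $1/N$-expansion. Every simple minor of $G$ with $p\ge2$ vertices and $m$ edges satisfies
\begin{equation}\label{eq:betti}
m\le(h+1)\,p+b_1(G)-2e(G)-1 .
\end{equation}
Hence the graphs with $e(G)\ge-\omega$ and $b_1(G)\le b$ exclude a complete minor, whose size depends only on $h$, $\omega$ and $b$.
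\end{thm}
\begin{proof}
Contract the sets $A_1,\dots,A_p$ and merge parallel edges. This gives a connected simple graph $H'$ with at least $m$ edges. The cycle space of $G$ modulo $2$ maps onto that of $H'$, which has dimension at least $m-p+1$.

The cycle space of $G$ is spanned by the faces and by $b_1(G)$ further cycles. Non-crossing faces and faces with $\ell=2$ map to zero. If $n_3$ is the number of faces with $\ell\ge3$, it follows that
\[
m-p+1\le b_1(G)+n_3 .
\]
By \eqref{eq:glue} and \eqref{eq:mirror}, $n_3/2\le ph/2-e(G)$. This proves \eqref{eq:betti}. For the last claim take $m=\binom p2$.
\end{proof}

\begin{example}\label{ex:cube}
Suppose that $G$ has the $L\times L\times L$ cubic lattice as a minor. Contract the rows of its even layers and the columns of its odd layers. This gives a minor with $p=L^2$ and $m\ge L^2(L-1)$. Therefore
\[
e(G)\le-\tfrac12\big(L^3-(h+2)L^2-b_1(G)\big).
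\]
At fixed topology, a three-dimensional region thus costs a power of $N$ proportional to its volume.
\end{example}

\subsection{Disconnected boundaries}
Whether the bound on $b_1$ is needed is decided by the correlation functions with disconnected boundary. A \emph{wormhole vertex} is a connected open graph $A$ with $e(A)=0$ whose boundary has at least three components. By Remark \ref{rem:disconnected}, this is the largest exponent such a graph can have.

\begin{thm}\label{thm:dichotomy}
Consider a real model with a $1/N$-expansion.
\begin{enumerate}
\item If it has no wormhole vertex, there is an $\varepsilon>0$ such that $e(G)\le-\varepsilon p$ for every connected vacuum graph with a $K_p$ minor, $p\ge13$. So each order of the expansion excludes a complete minor.
\item If it has a wormhole vertex, every finite graph is a minor of a connected vacuum graph with $e(G)=0$.
\end{enumerate}
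\end{thm}
\begin{proof}
(1) Choose $0<\varepsilon\le1/6$ such that all exponents of open graphs lie in $\varepsilon\Z$. We show that each term $e_i-\frac1{12}\sum_jc_{ij}$ in \eqref{eq:euler} is at most $-\varepsilon$.
\begin{itemize}
\item If $e_i<0$, this is immediate.
\item If $e_i>0$, then $\sum_jc_{ij}\ge2(p-1)e_i\ge24e_i$, so the term is at most $-e_i$.
\item If $e_i=0$, then $\partial A_i$ has at most two components, while its legs lead to at least twelve different sets. Some open strand thus has ends leading to different sets, and $\sum_jc_{ij}\ge2$.
\end{itemize}

(2) Let the wormhole vertex $A$ have $k\ge3$ boundary components. Let $\Gamma$ be a connected $k$-regular bipartite multigraph. By K\"onig's theorem it has a proper edge colouring with $k$ colours. Put a copy of $A$ on each white vertex and a copy of $\bar A$ on each black vertex. Along an edge of colour $j$, contract the legs of the $j$-th boundary component with their mirror images. All crossing faces have $\ell=2$, so $e(G)=0$ by \eqref{eq:glue}, and $G$ contracts to $\Gamma$.

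Every finite graph is a minor of a graph of maximal degree three. After subdivision that graph is bipartite, and it can be completed to a graph $\Gamma$ as above.
\end{proof}

\begin{example}
The second case occurs. Take six real vectors and the interaction
\[
N^{-3/2}(u_1\cdot w_1)(u_2\cdot w_2)(u_3\cdot w_3).
\]
Each face contains at least two strands, so $h=0$, and the interaction is itself a wormhole vertex. Adding an independent matrix model gives an example with $h>0$.
\end{example}

\section{Continuum limits}\label{sec:continuum}

We now pass from excluded minors to geometry. For each fixed $p$, the following results are known about graphs without a $K_p$ minor.
\begin{itemize}
\item[(a)] There is a constant $c=c(p)$ with the following property. For all positive edge lengths and all $r>0$, the vertices can be covered by three families of sets of diameter at most $cr$, such that two sets of the same family are more than $r$ apart. For $p=4$, two families suffice \cite{Liu}; see also \cite{Distel}.
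\item[(b)] There are at most $n!\,C^n$ such simple graphs on $n$ labelled vertices, with $C=C(p)$ \cite{NSTW}.
\item[(c)] If the degrees are bounded, every Benjamini--Schramm limit of such finite graphs is almost surely recurrent \cite{Lee}.
\end{itemize}

\begin{cor}\label{cor:continuum}
In a real model with a $1/N$-expansion, let $\mathcal F$ be one of the following families of connected vacuum graphs, where $\omega$ and $b$ are fixed:
\begin{itemize}
\item those with $e>0$;
\item those with $e\ge-\omega$ and $b_1\le b$;
\item those with $e\ge-\omega$, provided the model has no wormhole vertex.
\end{itemize}
Then the following hold.
\begin{enumerate}
\item Every compact Gromov--Hausdorff limit of graphs in $\mathcal F$, with arbitrary positive lengths on the lines, has topological dimension at most two. For leading graphs with $h>0$ not an even integer, the dimension is at most one.
\item The contribution of $\mathcal F$ to each order of $W$ converges for small couplings.
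\item Every Benjamini--Schramm limit of graphs in $\mathcal F$ is almost surely recurrent.
\end{enumerate}
\end{cor}
\begin{proof}
By Theorems \ref{thm:planar}, \ref{thm:betti} and \ref{thm:dichotomy}, $\mathcal F$ excludes some $K_p$.

(1) Let $X$ be a limit and let $r>0$. Choose a graph of the sequence that admits a correspondence with $X$ of distortion less than $r/4$. Transport the cover of (a) to $X$, and replace each set by its open $r/4$-neighbourhood. Sets of the same family remain disjoint. We obtain an open cover of $X$ of mesh at most $(c+1)r$, in which each point lies in at most three sets. In the series--parallel case it lies in at most two. As $r$ is arbitrary, the bounds on the covering dimension follow.

(2) Given the underlying simple graph, there are at most $|\Lambda|$ choices of interaction at each vertex, and at most $\Delta(\Delta+1)$ choices of partner for each leg. By (b), $\mathcal F$ therefore contains at most $n!\,C_1^n$ graphs on $n$ labelled vertices. Each carries a factor $1/n!$ in $W$.

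(3) The degrees are at most $\Delta$, so (c) applies.
\end{proof}

For a $\mathrm U(N)^D$-model with connected bubbles, the dual graph of the triangulation is obtained from $G$ by replacing each vertex by a connected graph with at most $\Delta$ vertices. The two graph distances satisfy $d_G\le d_{\rm dual}\le\Delta(d_G+1)$. The covers in (a) therefore pull back to the dual graph, and part (1) holds for its scaling limits too. In particular, \emph{the triangulations of a fixed manifold that occur at a fixed order in $1/N$ have no scaling limit, in the dual graph distance, that contains a three-dimensional cube.}

\section{Outlook: models with a non-real action}\label{sec:outlook}

Reality was used only to form $\bar A$, but it is essential. The following model is a three-dimensional analogue of the chiral fishnet theories of \cite{GK}.

\begin{example}
Let $Y$ be the cubical three-torus with $3\times3\times3$ vertices, and orient its edges. Take its $81$ squares as colours. To each edge assign a complex field with one index for each of the four squares that contain the edge. To each of the $27$ vertices assign one interaction, with $s_v=-3$. Its legs are the fields of the outgoing edges and the conjugate fields of the incoming ones. Its strands are the corners of the adjacent squares. We do \emph{not} include the conjugate interactions.

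A connected vacuum graph is then a connected covering of the one-skeleton of $Y$, say with $n$ sheets. At most $n$ faces lie over each square, with equality exactly when the monodromy around that square is trivial. Hence $e(G)\le-81n+81n=0$, and the model has a $1/N$-expansion. Its leading graphs are exactly the one-skeleta of the finite coverings of $Y$.

These graphs have $e=0$ and $b_1=3$, and they contain arbitrarily large cubic lattices. So Theorem \ref{thm:betti} and Corollary \ref{cor:continuum} fail for this model. Example \ref{ex:cube} shows that adding the conjugate interactions, with the same scaling, must destroy its $1/N$-expansion.
\end{example}

\section{Conclusions}

The large-$N$ limits found so far in tensor models have been tree-like or planar. For real actions we have shown that no choice of rank, interactions or enhancement can change this. The parity of $h$ explains why planar maps have appeared in even rank, while the models with $h=D$ odd have always given branched polymers.

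Several matters lie outside these theorems. We assumed that the exponents of the individual graphs are bounded. This leaves out models whose $1/N$-expansion rests on cancellations, such as those for traceless tensors \cite{BCGK}. In odd rank we determined the critical exponent and bounded the topological dimension, but we did not prove convergence to the continuum random tree. We do not bound the Hausdorff dimension, which can be large for planar graphs. Finally, we have not constrained limits at finite $N$, or limits in which the order in $1/N$ or the Betti number grows with the volume. A tensor model with a three- or four-dimensional continuum limit has to use such a limit, or cancellations, or a non-real action.

\end{document}
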